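# Local and nonlocal evolution of the leading solitary wave of an undular bore over variable topography with bottom friction

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper considers the leading solitary wave of a shallow-water undular bore that enters a region of variable depth and Chezy bottom friction. We use the Whitham equations for the perturbed Korteweg–de Vries equation. It is known that this wave may either evolve as an isolated solitary wave or gain amplitude from the waves behind it. For solutions that remain single-phase near the leading edge, we derive an explicit criterion that separates the two regimes. Let $a_s$ be the amplitude of the isolated wave and $h$ the depth. The leading wave has exactly the amplitude $a_s$ while $a_s/h^2$ stays above its initial value, and is strictly higher once $a_s/h^2$ has fallen below that value. On a plane beach the critical slope is $16C_Da_0/45h_0$, whatever the age of the bore. When the nonlocal regime begins at the entrance $x=0$, we also find the size of the gain: its logarithm is asymptotic to $-(\ell/x)\ln(\ell/x)$, with an explicit length $\ell$.

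## 1. Introduction

A long wave of elevation approaching a coast often develops into an undular bore, and the height of its first crest is then of particular interest. For weak nonlinearity, slowly varying depth $h(x)$ and a turbulent bottom layer, the surface elevation $A(x,t)$ obeys

$$A_t+cA_x+\frac{c_x}{2}A+\frac{3c}{2h}AA_x+\frac{ch^2}{6}A_{xxx}=-C_D\frac{c}{h^2}|A|A,\qquad c=\sqrt{gh}. \tag{1}$$

The adiabatic evolution of a single solitary wave in this model was studied by Miles (1983). In the form given by El, Grimshaw and Kamchatnov (2007), hereafter EGK, a wave of amplitude $a_0$ at $x=0$, where $h=h_0$, has amplitude

$$a_s(x)=a_0\frac{h_0}{h}\left[1+\frac{16}{15}C_Da_0h_0\int_0^x\frac{dx'}{h^3}\right]^{-1}. \tag{2}$$

EGK also posed the Gurevich–Pitaevskii (1974) problem for (1), and found two possibilities for the amplitude $a^+$ of the leading wave of a bore. In the *local* regime $a^+=a_s$. In the *nonlocal* regime $a^+>a_s$, because of interactions within the bore. They associated the first with slope and friction that are weak compared with the existing modulations in the bore, and the second with the case when these are comparable. They left $a^+$ undetermined in the second case, since it appeared to require the full modulation solution.

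El, Grimshaw and Tiong (2012) treated monotonic slopes without friction. They distinguished a weak interaction scenario for decreasing depth from a strong one for increasing depth. In the former they constructed a solitary wavetrain ahead of the bore, and supported this by numerical simulations. Tiong (2012) examined bumps, holes and friction by modulation theory and simulation, and Grimshaw and Yuan (2016) considered internal bores. The general theory is surveyed by Kamchatnov (2016, 2021). To our knowledge, these works contain neither a derived criterion for a general depth profile with friction, nor a formula for the nonlocal gain.

Our aim is to obtain both. The controlling quantity is

$$\sigma(x)=\frac{a_s/h^2}{a_0/h_0^2}=\left(\frac{h_0}{h}\right)^3\left[1+\frac{16}{15}C_Da_0h_0\int_0^x\frac{dx'}{h^3}\right]^{-1}. \tag{3}$$

We show that *the nonlocal regime begins when $\sigma$ falls below unity, regardless of how the slope and friction compare with the modulations in the incident bore.* This replaces the ordering criterion of EGK, and contains the two frictionless scenarios as special cases.

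The paper is arranged as follows. Section 2 states the problem and the results, and Section 3 sets out the modulation equations. In Section 4 we rewrite them near the solitary wave limit, with the number of waves as a coordinate. Section 5 establishes the criterion and the onset law. Section 6 gives bounds for the whole bore, one of which allows several phases.

## 2. Problem formulation

Following EGK we put

$$U=\frac{3gA}{2h^2},\qquad X=\int_0^x\frac{dx'}{c}-t,\qquad T=\frac{1}{6g^{3/2}}\int_0^x h^{1/2}dx'.$$

To the same order of accuracy, (1) becomes

$$U_T+6UU_X+U_{XXX}=R(U)=FU-G|U|U,\qquad F=-\frac{9h_T}{4h},\quad G=4C_D\sqrt{\frac gh}. \tag{4}$$

The bed is flat and frictionless for $x<0$. For $x\ge0$ the depth is positive and continuously differentiable. We do not assume that $U\ge0$.

The cnoidal wave is parameterised by $r_1\ge r_2\ge r_3$, which are the negatives of the Riemann variables $\lambda_i$ of EGK. We write

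$$w=r_1-r_2,\qquad u=r_3,\qquad \kappa^2=r_1-r_3,\qquad m_1=1-m=w/\kappa^2 .$$

The wave, its velocity and its wavelength are then

$$U=u-w+2\kappa^2\,\mathrm{dn}^2(\kappa\theta,m),\qquad V=2(r_1+r_2+r_3),\qquad L=2K/\kappa, \tag{5}$$

where $\theta=X-VT$. As usual, $K$ and $E$ are the complete elliptic integrals with parameter $m$.

The incident bore is the similarity solution produced by a jump of height $\Delta=3ga_0/4h_0^2$ at $T=-T_0$. Thus at $T=0$ we have $r_1=\Delta$, $r_3=0$ and $X=(v_2-4\Delta)T_0$ inside the bore, where $v_2$ is given in Section 3. At the leading edge $X=X^+(T)$,

$$r_1=r_2=r^+(T)>0,\qquad r_3=0,\qquad dX^+/dT=4r^+, \tag{6}$$

and $a^+=4h^2r^+/3g$. The isolated wave corresponds to the solution of

$$\frac{dr_s}{dT}=f(r_s),\qquad f(r)=\frac43Fr-\frac{32}{15}Gr^2,\qquad r_s(0)=\Delta. \tag{7}$$

This gives (2), and $r_s/\Delta=\sigma$.

We call the front *regular* on $0\le T\le T_1$, or equivalently on $0\le x\le x_1$, if there is a strip behind the leading edge, however thin, in which:

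- the $r_i$ are continuous up to the edge and satisfy (6);
- away from the edge they are locally Lipschitz, satisfy $r_1>r_2>r_3$, and solve the Whitham equations (9).

This is the single-phase setting of EGK. It admits both of their configurations, since the gradients may be unbounded at the edge. As in their work, the existence of the solution is assumed. Nothing is required of the bore outside the strip.

*For a regular front the following statements hold.*

**(I)** *If $\sigma>1$ for $0<x<x_1$, and $\sigma$ is nondecreasing on some interval starting at $x=0$, then $a^+=a_s$ for $0\le x\le x_1$.*

**(II)** *If $\sigma(x_2)<1$ for some $x_2\le x_1$, then $a^+>a_s$ for $x_2\le x\le x_1$.*

**(III)** *If $\sigma'(0)<0$, then as $x\to0^+$*

$$\ln\frac{a^+-a_s}{a_0}\sim-\frac{\ell}{x}\ln\frac{\ell}{x},\qquad \frac1\ell=-\frac{\sigma'(0)}{2}=\frac{3h'(0)}{2h_0}+\frac{8C_Da_0}{15h_0^2}. \tag{8}$$

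The monotonicity condition in (I) holds automatically if $\sigma'(0)>0$, or if $h$ is analytic at $x=0^+$.

## 3. Modulation equations

The perturbed Whitham equations (Forest and McLaughlin 1984; Kamchatnov 2004; EGK, Section 3) can be written as

$$\frac{\partial r_i}{\partial T}+v_i\frac{\partial r_i}{\partial X}=\rho_i=\frac{\langle R\psi_i^2\rangle}{\langle\psi_i^2\rangle},\qquad(\psi_1,\psi_2,\psi_3)=(\mathrm{dn},\mathrm{cn},\mathrm{sn}). \tag{9}$$

The brackets denote the mean over a period. The velocities are $v_1=V+Lc_1$, $v_2=V-Lc_2$ and $v_3=V-Lc_3$, where

$$c_1=\frac{2\kappa w}{E},\qquad c_2=\frac{2\kappa mw}{E-m_1K},\qquad c_3=\frac{2\kappa^3m}{K-E}. \tag{10}$$

We denote the three characteristic families by $\Gamma_i$.

System (9) implies the conservation of waves and the averaged momentum balance (Whitham 1965; Kamchatnov 2016). To write the latter, let

$$P=\oint\tfrac12U^2\,d\theta,\qquad S=\oint UR\,d\theta,\qquad e=r_1+r_2-r_3 .$$

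The wave (5) satisfies $U_\theta^2=2(e-U)[(U-u)^2-w^2]$. Hence the momentum flux $2U^3+UU_{\theta\theta}-\frac12U_\theta^2$ equals $\frac12VU^2+e(w^2-u^2)$, and the two laws are

$$\left(\frac1L\right)_T+\left(\frac VL\right)_X=0,\qquad \left(\frac PL\right)_T+\left(\frac{VP}{L}+e(w^2-u^2)\right)_X=\frac SL. \tag{11}$$

Near the leading edge $w$ and $u$ are small, while $r_1$, $r_2$ and $\kappa$ are bounded above and away from zero. It is shown in Appendix A that there

$$\rho_{1,2}=f(r_{1,2})\left(1\mp\tfrac12m_1K\right)+O(|u|+w),\qquad \rho_3=O(|u|+1/K), \tag{12}$$

and that, with $\bar r=(r_1+r_2)/2$,

$$P=\tfrac83\bar r^{3/2}+O(\mathcal E),\qquad S=4\bar r^{1/2}f(\bar r)+O(\mathcal E),\qquad \mathcal E=|u|+(u^2+w^2)L. \tag{13}$$

Below, $C$ and $c$ denote positive constants. They may depend on the solution and on $T_1$, but not on the small parameter $\nu$ that we now introduce. Put $s=\ln(1/\nu)$. Since $2K=\ln(1/w)+O(1)$ and $w\ln(\nu/w)\le\nu$, we have

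$$\kappa Lw=2Kw\le(s+C)w+\nu. \tag{14}$$

## 4. Modulation solution near the solitary wave limit

We label points by the number of waves that separate them from the edge,

$$n(X,T)=\int_X^{X^+}\frac{dX'}{L}.$$

As $1/L$ vanishes at the edge, the first law in (11) gives $n_X=-1/L$ and $n_T=V/L$. From now on $(n,T)$ are the independent variables, so that $X_n=-L$ and $X_T=V$. We restrict $n$ to small values inside the strip. By continuity, $X^+-X\to0$, $r_{1,2}\to r^+$ and $u\to0$ as $n\to0$, uniformly in $T$.

Along $\Gamma_1$, $\Gamma_2$ and $\Gamma_3$ respectively,

$$\frac{dn}{dT}=-c_1,\quad c_2,\quad c_3;\qquad cw\le c_{1,2}\le Cw,\qquad c_3\ge c/K. \tag{15}$$

Thus $\Gamma_1$ moves towards the edge. When followed backwards, $\Gamma_2$ and $\Gamma_3$ stay in the strip and end either at $T=0$ or at the edge.

In the similarity solution $n$ is homogeneous of degree one in $(X+4\Delta T_0,\,T+T_0)$. Euler's relation then gives $n=T_0(V-v_2)/L=T_0c_2$ at $T=0$. Therefore, with $\kappa_0=\sqrt\Delta$,

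$$cn\le w(n,0)\le Cn,\qquad L_0(n)\equiv L(n,0)=\kappa_0^{-1}\ln(1/n)+O(1). \tag{16}$$

These formulae suggest the mechanism. Neighbouring solitary waves repel each other through their exponential tails (Gorshkov and Ostrovsky 1981), and their overlap is $w\sim e^{-\kappa L}$. If the spacing stays close to $L_0$, then $w\sim n^{\kappa/\kappa_0}$. So the interaction near the edge is switched off for $\kappa>\kappa_0$ and greatly enhanced for $\kappa<\kappa_0$. This remark is only a guide and is not used below.

We need three preliminary facts.

**The pedestal is small.** By (12) and (15), $|du/dT|\le C|u|+C\,dn/dT$ along $\Gamma_3$. Each such characteristic starts with $u=0$, so

$$|u|\le Cn. \tag{17}$$

**The characteristic equations simplify.** Define

$$q_i=r_i-r_s,\qquad q^+=r^+-r_s,\qquad \kappa_s=\sqrt{r_s},\qquad \gamma(T)=\frac{d\ln\kappa_s}{dT}=\frac{f(r_s)}{2r_s}.$$

Since $Kw$ is bounded, (12) and (17) give, along $\Gamma_1$ and $\Gamma_2$ respectively,

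$$\frac{dq_{1,2}}{dT}=\mp\gamma Kw+O(|q_{1,2}|+w+n). \tag{18}$$

**A gain, once acquired, is retained.** In the new variables the momentum law reads $P_T=[e(w^2-u^2)]_n+S$. Integrating from the edge, where the flux vanishes, we get

$$\frac{\partial}{\partial T}\int_0^nP\,dn'=e(w^2-u^2)+\int_0^nS\,dn'. \tag{19}$$

Integrate (19) over any interval of $T$, divide by $n$ and let $n\to0$. The flux term is at least $-Cn^2$. The mean of $\mathcal E$ over $(0,n)$ tends to zero, because $\int_0^nL\,dn'=X^+-X$. By (13), it follows that

$$\tfrac83(r^+)^{3/2}-\int_0^T4(r^+)^{1/2}f(r^+)\,dT'$$

is nondecreasing. The same expression formed with $r_s$ is constant. Hence $p=(r^+)^{3/2}-r_s^{3/2}$ has the property that $p-\int\beta p\,dT$ is nondecreasing, for some bounded function $\beta(T)$. So $p\exp(-\int\beta\,dT)$ is nondecreasing. As $p(0)=0$, we obtain

$$0\le q^+(T')\le Cq^+(T)\qquad\text{for } 0\le T'\le T\le T_1. \tag{20}$$

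The left inequality is the conclusion $a^+\ge a_s$ of EGK, obtained here without an assumed form for the singularity at the edge.

## 5. Propagation of the undular bore front

### 5.1 Characteristics near the leading edge

Let $n=N(T)$ be the $\Gamma_1$ characteristic with $N(0)=\nu$. For as long as $N>0$, consider the region $D_\nu$ defined by $0<n\le N(T)$. Backward characteristics of all three families stay in $D_\nu$. So do backward lines of constant $n$, since $N$ decreases.

Let $\omega(T)$ be the supremum of $\max(q_1,-q_2)$ over the part of $D_\nu$ up to time $T$. Since $q_2\le q_1$,

$$|q_{1,2}|\le\omega,\qquad w\le2\omega,\qquad 0\le q^+\le\omega,\qquad \omega(0)\le C\nu .$$

Let $\bar\gamma(T)$ be the maximum of $\max(-\gamma,0)$ on $[0,T]$. By (14) and (18), the derivative of $q_1$ along $\Gamma_1$ and that of $-q_2$ along $\Gamma_2$ are both at most $(\bar\gamma s+C)\omega+C\nu$. A backward $\Gamma_1$ ends at $T=0$. A backward $\Gamma_2$ ends there or at the edge, where $-q_2=-q^+\le0$. Gronwall's inequality and (15) therefore give

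$$\omega(T)\le C\nu e^{\bar\gamma sT},\qquad \nu-N(T)\le C\nu Te^{\bar\gamma sT}. \tag{21}$$

### 5.2 Local regime

We now prove (I). By continuity it suffices to treat the case $\kappa_s>\kappa_0$ on $(0,T_1]$.

On an initial interval $\bar\gamma=0$. By (21) we can fix $\tau>0$, independent of $\nu$, such that

$$\omega(\tau)\le C\nu,\qquad N(\tau)\ge3\nu/4 .$$

After $\tau$ the coefficient $\gamma$ may be negative, and (21) is no longer adequate. We use instead the displacement of the crests relative to the isolated wave,

$$\chi(n,T)=X(n,T)-X(n,0)-\int_0^T4r_s\,dT' .$$

It satisfies $\chi_n=L_0-L$ and $\chi_T=2(q_1+q_2+u)$. In $D_\nu$ the second relation gives $|\chi|\le C\int_0^T(\omega+\nu)\,dT'$. Along $\Gamma_{1,2}$ we have $d\chi/dT=\chi_T\mp(L_0-L)c_{1,2}$. Hence on any arc of $\Gamma_1$ or $\Gamma_2$ in $D_\nu$ that ends by time $T$,

$$\left|\int(L_0-L)\,c_{1,2}\,dT'\right|\le C\int_0^T(\omega+\nu)\,dT'. \tag{22}$$

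By (20), $r^+\ge r_s$. So for $T\ge\tau$ and small $\nu$ we have $\kappa_0^{-1}-\kappa^{-1}\ge c$ throughout $D_\nu$. Also $L_0\ge(s-C)/\kappa_0$ there, by (16). Combining these with (14) and (15), we find for small $\nu$ that

$$(L_0-L)\,c_{1,2}\ge c\,sw-C\nu .$$

Substitute this in (22) and use (14) again. On every such arc lying in $T'\ge\tau$,

$$s\int w\,dT'+\int Kw\,dT'\le C\nu+C\int_0^T\omega\,dT'. \tag{23}$$

This controls the logarithmic term in (18). Integrating (18) backwards to $T'=\tau$ or to the edge, as in Section 5.1, we obtain

$$\omega(T)\le C\nu+C\int_0^T\omega\,dT',$$

and so $\omega\le C\nu$. Applying (23) to the boundary characteristic now gives $N(\tau)-N(T)\le C\nu/s$. For small $\nu$ it follows that $N\ge\nu/2$, so this characteristic cannot reach the edge by $T_1$.

Consequently $0\le q^+\le C\nu$ on the whole of $[0,T_1]$. Letting $\nu\to0$ gives $q^+=0$, which is statement (I).

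### 5.3 Nonlocal regime

Here we use a moment argument, of the kind used to prove singularity formation in gas dynamics (Sideris 1985). The idea is that the crests behind the leader can only be pushed forwards on average, which limits their spacing. We keep track of the errors, since the same inequality will yield (III).

Suppose that, for some $T\le T_1$,

$$q^+\le\nu\quad\text{on }[0,T]. \tag{24}$$

We work in the rectangle $0<n\le\nu$, $0\le T'\le T$. The symbol $o(\cdot)$ refers to $\nu\to0$, and is uniform in $n$, $T'$ and $T$ subject to (24).

**Bound on $q_2$.** On a backward $\Gamma_2$ characteristic, (15) gives $\int w\,dT'\le C\nu$, and then (14) gives $\int Kw\,dT'\le C\nu s$. At its starting point $|q_2|\le C\nu$. Hence (18) implies $|q_2|\le C\nu s$. For $q=(q_1+q_2)/2\ge q_2$ it follows that

$$|q|\le q+C\nu s,\qquad w=2(q-q_2)\le2|q|+C\nu s. \tag{25}$$

Also $q=o(1)$ and $wL=o(1)$, by continuity and (24).

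**Momentum of the first $n$ waves.** Let $P_s=\frac83r_s^{3/2}$ and define

$$Q=\int_0^nq\,dn',\qquad \Pi=\int_0^n(P-P_s)\,dn' .$$

By (17) and (25),

$$\int_0^n(q^2+\mathcal E)\,dn'=o(1)\,(|Q|+\nu^2s).$$

Expanding (13) about $r_s$, we therefore have

$$\Pi=(4\kappa_s+o(1))\,Q+o(\nu^2s),\qquad \int_0^n\left(S-\frac{dP_s}{dT}\right)dn'=O(|Q|)+o(\nu^2s).$$

Equation (19) becomes $\Pi_T=ew^2+O(|\Pi|)+o(\nu^2s)$, with $\Pi(n,0)=O(\nu^2)$. Integrating it, we find

$$Q(n,T')\ge c\int_0^{T'}w^2(n,T'')\,dT''-o(\nu^2s). \tag{26}$$

**Positions of the first $n$ waves.** Consider the nonnegative moment

$$Z=\int_0^n(X^+-X)\,dn'=\int_0^n(n-n')L\,dn' .$$

By (6), (17) and (24),

$$Z_T=\int_0^n(4r^+-V)\,dn'=-4Q+O(\nu^2). \tag{27}$$

Together with (26), this gives

$$\int_0^n(n-n')(L-L_0)\,dn'+c\int_0^{T'}(T'-T'')\,w^2(n,T'')\,dT''\le T\,o(\nu^2s). \tag{28}$$

Moreover $Z\ge0$ and $Z(\nu,0)\le C\nu^2s$, so (27) shows that $\int_0^TQ(\nu,T')\,dT'\le C\nu^2s$. Since $\kappa^2-r_s=2q-q_2-u$, we deduce from (25) that

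$$\int_0^T\!\!\int_0^\nu|\kappa-\kappa_s|\,dn\,dT'\le C\nu^2s. \tag{29}$$

**Averaging.** Take $0<\eta\le\min(T,1)$, and integrate (28) over $0<n<\nu$ and $T-\eta<T'<T$. This yields

$$\int_{T-\eta}^T\int_0^\nu\left[(\nu-n)^2(L-L_0)+c\,(T-T')^2w^2\right]dn\,dT'\le\eta\,T\,o(\nu^3s).$$

Put $y=(T-T')w/\nu$. Let an overbar denote the mean over this rectangle with the normalised weight $3(\nu-n)^2/\eta\nu^3$. Using $(\nu-n)^2\le\nu^2$ and (16), we obtain

$$\overline{L+cy^2}\le\overline{L_0}+T\,o(s)\le\frac{s}{\kappa_0}+C+T\,o(s). \tag{30}$$

On the other hand,

$$\kappa L=s+\ln(T-T')-\ln y+O(1),$$

and $cy^2-\kappa^{-1}\ln y$ is bounded below for $y>0$. Hence, pointwise,

$$L+cy^2\ge\frac{s+\ln(T-T')}{\kappa}-C .$$

The mean of $-\ln(T-T')$ is $\ln(1/\eta)+1$. By (29), replacing $s/\kappa$ by $s/\kappa_s$ changes the mean by at most $C\nu s^2/\eta$. Let $\kappa_{\max}$ and $\kappa_{\min}$ be the extreme values of $\kappa_s$ on $[T-\eta,T]$. Comparison with (30) shows that *assumption (24) implies*

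$$s\left(\frac1{\kappa_{\max}}-\frac1{\kappa_0}\right)\le\frac{1+o(1)}{\kappa_{\min}}\ln\frac1\eta+C+T\,o(s)+\frac{C\nu s^2}{\eta}, \tag{31}$$

where $C$ is independent of $T$ and $\eta$.

Now let $\sigma<1$ at some $T$, and suppose that $q^+(T)=0$. By (20), assumption (24) then holds for every $\nu$. Fix $\eta$ so small that $\kappa_{\max}<\kappa_0$, and let $\nu\to0$. The left-hand side of (31) is a positive multiple of $s$ and the right-hand side is $o(s)$, a contradiction. Therefore $q^+(T)>0$, and by (20) $q^+$ remains positive afterwards. This is statement (II).

### 5.4 Onset of the nonlocal gain

Let $\gamma(0)=-\gamma_0<0$, fix $0<\vartheta<1/2$, and let $T\to0$. Then $\bar\gamma(T)\to\gamma_0$.

For an upper bound, choose $\nu$ so that

$$s=(1-\vartheta)\frac{\ln(1/T)}{\bar\gamma T}.$$

By (21), $\nu-N\le C\nu T^{\vartheta}<\nu/2$. So $D_\nu$ extends to time $T$, and $q^+(T)\le C\nu/T$. Hence

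$$\ln\frac1{q^+(T)}\ge(1-\vartheta-o(1))\frac{\ln(1/T)}{\gamma_0T}.$$

For a lower bound, choose instead

$$\eta=\vartheta T,\qquad s=\frac{\ln(1/T)}{(1-2\vartheta)\gamma_0T}.$$

Now $\kappa_0/\kappa_{\max}-1\sim(1-\vartheta)\gamma_0T$. After multiplication by $\kappa_0$, the left-hand side of (31) is asymptotic to $\frac{1-\vartheta}{1-2\vartheta}\ln(1/T)$, while the right-hand side is $(1+o(1))\ln(1/T)$. So (24) fails for small $T$. By (20), $q^+(T)\ge\nu/C$, that is,

$$\ln\frac1{q^+(T)}\le\frac{1+o(1)}{1-2\vartheta}\,\frac{\ln(1/T)}{\gamma_0T}.$$

Since $\vartheta$ is arbitrary, the two bounds give

$$\ln q^+(T)\sim-\frac{\ln(1/T)}{\gamma_0T}.$$

Finally $\gamma_0T\sim x/\ell$ and $a^+-a_s=4h^2q^+/3g$, which proves (III).

The gain is thus positive for every $x>0$, yet smaller than any power of $x$. No power series about the entrance can detect it.

### 5.5 Particular bottom profiles

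**No friction.** Here $\sigma=(h_0/h)^3$. For a bore that first shoals, the Boussinesq law $a^+=a_0h_0/h$ is exact as long as $h<h_0$. This includes the lee side of a bar, where the depth is increasing and the wave is decaying. Once $h$ has exceeded $h_0$, the leading wave is higher than this law predicts, and remains so on any later upslope.

**Plane beach.** For $h=h_0-\delta x$ with $\delta>0$, formula (3) gives

$$\sigma=\frac{z^3}{1+b(z^2-1)},\qquad z=\frac{h_0}{h},\qquad b=\frac{8C_Da_0}{15\delta h_0}.$$

The derivative $d\sigma/dz$ has the sign of $3(1-b)+bz^2$. It is positive for all $z>1$ if $b\le3/2$, and negative at $z=1$ if $b>3/2$. There is therefore a critical slope

$$\delta_c=\frac{16}{45}\,C_D\frac{a_0}{h_0}. \tag{32}$$

*For $\delta\ge\delta_c$ the leading wave is local for as long as the front is regular. For $\delta<\delta_c$ it is nonlocal from the toe of the beach onwards, and (8) holds with $\ell=2h_0/[3(\delta_c-\delta)]$.* For example, $C_D=0.01$ and $a_0/h_0=0.2$ give $\delta_c\approx7\times10^{-4}$.

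One might have guessed the threshold by comparing $a_s$ with twice the elevation behind the bore. Without friction this gives the right answer. With friction it would give $34/45$ in place of $16/45$ at the toe, so the two criteria are different.

## 6. Bounds for the whole bore

### 6.1 Flat or deepening bed

Suppose that $h'\ge0$, so that $F\le0$, and that the whole bore remains a classical single-phase solution. Behind it lies a plateau $U=U_p(T)$, with $dU_p/dT=R(U_p)$ and $U_p(0)=\Delta$. At the trailing edge $r_1=U_p$.

With $\mathrm{sn}=\sin\phi$ we have $U=r_1+(r_2-r_3)\cos2\phi$. The source $\rho_1$ is the mean of $R(U)$ over $0<\phi<\pi/2$ with the decreasing weight $(1-m\sin^2\phi)^{1/2}$. Here $R(U)$ is nondecreasing in $\phi$, so by Chebyshev's inequality $\rho_1$ does not exceed the unweighted mean. Also $R(r+y)+R(r-y)\le2R(r)$ for $r\ge0$. Pairing $\phi$ with $\pi/2-\phi$, we get $\rho_1\le R(r_1)$ whenever $r_1\ge0$.

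Every backward $\Gamma_1$ ends at $T=0$ or at the trailing edge, so comparison gives $r_1\le U_p$. Thus $a^+$ is at most twice the plateau elevation. For a flat bed with friction, this and (II) give

$$\frac{a_0}{1+\frac{16}{15}\xi}<a^+\le\frac{a_0}{1+\frac12\xi},\qquad \xi=\frac{C_Da_0x}{h_0^2}>0. \tag{33}$$

### 6.2 Shoaling bore with several phases

Statement (I) leaves open whether a multiphase region could form inside the bore and bring a higher wave to the front. We show that no higher wave is produced if, for $0\le x\le x_1$,

$$-h'\ge\frac{64}{45}\,C_D\frac{a_s}{h},\qquad\text{equivalently}\qquad F\ge\frac{32}{5}Gr_s. \tag{34}$$

In a multiphase wave the Riemann variables $r_1>r_2>\dots>r_{\min}$ are the band edges of the operator $\partial_X^2+U$. They obey equations of the form (9), with $\psi_i$ the band-edge eigenfunctions (Forest and McLaughlin 1984; Kamchatnov 2004). We assume that the solution is bounded, and that $r_1$ and $r_{\min}$ can be traced continuously from any point back to $T=0$ along their characteristics.

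We use two standard facts of finite-gap theory (Gesztesy and Holden 2003). First, the trace formula gives $r_{\min}\le U\le2r_1-r_{\min}$. Second, $\psi_1$ is positive, and with $v=\psi_{1X}/\psi_1$ the Darboux transform

$$W=U+2v_X=2r_1-2v^2-U$$

is a finite-gap potential with the same band edges. Hence $W\ge r_{\min}$.

Let $\{\cdot\}$ denote the mean with weight $\psi_1^2$. We have $v_X=W-r_1+v^2$, and the derivatives of $v\psi_1^2$ and $v^3\psi_1^2$ have zero mean. This gives

$$3\{v^2\}=r_1-\{W\},\qquad 5\{v^4\}=3r_1\{v^2\}-3\{v^2W\}.$$

Substituting $U=2r_1-2v^2-W$, we obtain the identity

$$\{FU-GU^2\}=f(r_1)-\left\{W\left(\tfrac13F-\tfrac{32}{15}Gr_1+\tfrac85Gv^2+GW\right)\right\}. \tag{35}$$

Let $\varepsilon(T)$ be the supremum of $\max(0,\,r_1-r_s,\,-r_{\min})$ up to time $T$, so that $\varepsilon(0)=0$. Then $-\varepsilon\le U\le2r_s+3\varepsilon$ and $W\ge-\varepsilon$.

By (34), $R(U)\ge-C\varepsilon$, so the source of $r_{\min}$ is at least $-C\varepsilon$. By (34) and (35), $\rho_1\le f(r_1)+C\varepsilon$. Integrating along the characteristics gives $\varepsilon\le C\int_0^T\varepsilon\,dT'$, and so $\varepsilon=0$.

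We conclude that *under (34) the elevation satisfies $0\le A\le a_s(x)$ throughout the bore, whatever the number of phases.*

## 7. Conclusions

For a regular front, the choice between the two regimes of EGK can be made without solving the modulation system. It is decided by the function $\sigma$ in (3), which involves only the isolated solitary wave. The nonlocal regime begins when $a_s/h^2$ falls below its initial value, and it then persists. When it begins at the entrance, the gain follows the law (8).

EGK suggested that the nonlocal regime is the relevant one for a shoaling tsunami. Within the model (1), we find instead that the leading wave of a regular front follows the isolated-wave law exactly on any plane beach steeper than (32).

These results have definite limits. They are theorems about solutions of the modulation equations, and we have proved neither the existence of those solutions nor their convergence from (1). The law (8) is a limit for a fixed incident bore and is not claimed to be uniform in $T_0$. In a bore with finitely many waves, so small a gain will at first be masked by corrections to modulation theory. We have not treated borderline profiles for which $\sigma$ touches unity without crossing it. The exact value of $a^+$ at a finite distance into the nonlocal regime also remains open, although Section 6.1 bounds it for flat and deepening beds.

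## Appendix A: Derivation of the expansions near the leading edge

To obtain (12), let

$$J_0=\int_0^KR(U)\,d\zeta,\qquad J_1=\int_0^KR(U)\,\mathrm{dn}^2\zeta\,d\zeta,\qquad \zeta=\kappa\theta .$$

Since $m\,\mathrm{cn}^2=\mathrm{dn}^2-m_1$ and $m\,\mathrm{sn}^2=1-\mathrm{dn}^2$,

$$\rho_1=\frac{J_1}{E},\qquad \rho_2=\frac{J_1-m_1J_0}{E-m_1K},\qquad \rho_3=\frac{J_0-J_1}{K-E}.$$

From $|R|\le C|U|$ and (5) we have $|J_0|\le C(1+|u|K)$. This gives the estimate for $\rho_3$, and also $m_1J_0=O(w+|u|)$.

Next put $\mathrm{sn}\,\zeta=\sin\phi$ and $D=(\cos^2\phi+m_1\sin^2\phi)^{1/2}$, so that $J_1=\int_0^{\pi/2}R(U)D\,d\phi$. For $i=1,2$,

$$U=2r_i\cos^2\phi+O(|u|+w),\qquad 0\le D-\cos\phi\le m_1/\cos\phi .$$

As $R$ is Lipschitz and $R(0)=0$,

$$J_1=\int_0^{\pi/2}R(2r_i\cos^2\phi)\cos\phi\,d\phi+O(|u|+w)=f(r_i)+O(|u|+w).$$

The expansion $E=1+\frac12m_1K+O(m_1)$ now yields (12).

To obtain (13), let $\Phi(U)=U\varphi(U)$, where $\varphi=U/2$ or $\varphi=R$. With $y=U-u$ and $y_0=2(\bar r-u)$,

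$$\oint\Phi(U)\,d\theta=\sqrt2\int_w^{y_0}\frac{\Phi(y+u)\,dy}{\sqrt{(y_0-y)(y^2-w^2)}} .$$

We make three replacements.

1. Replacing $\Phi(y+u)$ by $\Phi(y)$ costs $O(|u|+u^2L)$. Indeed the difference is $O(|u|y+u^2)$, and $\oint y\,d\theta$ is bounded.
2. Replacing $y/\sqrt{y^2-w^2}$ by $1$ costs $O(w^2L)$, because $|\varphi(y)|\le Cy$ and $0\le y-\sqrt{y^2-w^2}\le w^2/y$.
3. Replacing the lower limit by $0$, and $y_0$ by $2\bar r$, costs $O(w^2+|u|)$.

What remains is

$$\sqrt2\int_0^{2\bar r}\frac{\varphi(y)\,dy}{\sqrt{2\bar r-y}} .$$

This equals $\frac83\bar r^{3/2}$ for $\varphi=U/2$. For $\varphi=R$ it equals $\frac{16}{3}F\bar r^{3/2}-\frac{128}{15}G\bar r^{5/2}=4\bar r^{1/2}f(\bar r)$.
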